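# Above average by all means: Exact conditions for the convergence of a sequentially selected group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Items with independent scores from a distribution $F$ arrive one at a time, and an item is kept if its score exceeds $\beta$ times the average of those already kept. Let $\overline Y_k$ be the average of the first $k$ items kept, and let $S(a)=E(X-a)^+$. For $\beta=1$ and every $F$ with $EX^+<\infty$ and no atom at its upper endpoint, we show that $kS(\overline Y_k)$ has an almost sure positive finite limit if and only if an explicit series converges. No smoothness or regularity is assumed. The series converges for all distributions with bounded expected overshoot, and in every extreme value domain of attraction with index less than one. It follows that the centered average studied by Krieger, Pollak and Samuel-Cahn converges if and only if the expected overshoot has a finite limit. In the same domains of attraction we obtain nondegenerate almost sure limits for the average, for the time needed to keep $k$ items, and for the number kept out of $n$. We also give a necessary and sufficient condition for convergence when $\beta>1$.

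## 1. Introduction and summary

A group that recruits from a stream of candidates, and must answer each one on arrival, can protect its quality by admitting only those who beat its current average. This is the better than average rule, also known as hiring above the mean. The $\beta$-better than average rule sets the threshold at $\beta$ times the average. The basic questions are how the average $\overline Y_k$ of the first $k$ members grows, and how many candidates $T_k$ must be seen to find them.

Preater [8] proved that for exponential scores $\overline Y_k-\log k$ converges almost surely to a Gumbel variable. Krieger, Pollak and Samuel-Cahn [6] treated exponential, Pareto and Beta scores, and Broder et al. [2] treated uniform scores. Krapivsky [5] derived further formulas for particular distributions. For rules based only on ranks there is a general theory, due to Janson [4], but it does not cover rules based on the mean.

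The most general result we know for the mean is Theorem 3.2 of Krieger, Pollak and Samuel-Cahn [7]. Let $f(a)=E(X-a\mid X>a)$ be the expected overshoot, and let $G$ be a primitive of $1/f$. That theorem gives almost sure convergence of $\overline Y_k-G^{-1}(\log k)$ under three hypotheses: $F$ is a von Mises distribution, the second moment of the overshoot grows at most polynomially, and $f$ is eventually nonincreasing. For stretched exponential tails, [7] also shows that $T_k=k^{2+o(1)}$.

We take the function $G$ from [7], but apply it to the average. With a suitable constant of integration, $e^{-G(a)}=S(a)=E(X-a)^+$, and we study
$$L_k=kS(\overline Y_k).$$
Whatever the distribution, $L_k$ is a submartingale whose transitions preserve both order and Lebesgue measure. These properties take the place of regularity assumptions on $F$.

The main result, Theorem 3.1, is a necessary and sufficient condition for $L_k$ to converge. From it we deduce that the conclusion of [7, Theorem 3.2] holds exactly when $f$ has a finite limit, so none of the three hypotheses is needed. For normal scores the limit in that theorem turns out to be zero, and for lognormal scores there is no finite limit. In both cases, and in every domain of attraction with index $\gamma<1$, we find the scaling that gives a nondegenerate limit.

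Section 2 contains notation and the condition on $F$. Section 3 treats the average when $\beta=1$, and Section 4 treats $\beta>1$. Section 5 gives exact asymptotics for $T_k$, and Section 6 compares the average with sample maxima. The proofs are in the Appendix.

## 2. Mathematical preliminaries

Let $X,X_1,X_2,\dots$ be i.i.d. with distribution $F$. Put $\overline F=1-F$ and $x_F=\sup\{x:F(x)<1\}\le\infty$. Our standing assumptions are
$$EX^+<\infty,\qquad P(X=x_F)=0.$$
The first makes $f$ finite, and the second ensures that selection never stops. Other atoms, and gaps in the support, are allowed.

Set $T_1=1$, $Y_k=X_{T_k}$, $\overline Y_k=(Y_1+\dots+Y_k)/k$ and
$$T_{k+1}=\min\{i>T_k:X_i>\beta\overline Y_k\}.$$
Let $\mathcal F_k=\sigma(Y_1,\dots,Y_k)$. For $a<x_F$, let $Z(a)$ have the law of $X-a$ given $X>a$. Given $\mathcal F_k$, the overshoot $Z_{k+1}=Y_{k+1}-\beta\overline Y_k$ is distributed as $Z(\beta\overline Y_k)$.

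The function
$$S(a)=\int_a^\infty\overline F(x)\,dx=\overline F(a)f(a)$$
is a convex decreasing bijection from $(-\infty,x_F)$ onto $(0,\infty)$. For $s>0$ define
$$U(s)=S^{-1}(1/s),\qquad \varphi(s)=f(U(s)),\qquad \theta(s)=s\varphi(s)=\frac1{\overline F(U(s))}.$$
Then $\theta$ is nondecreasing. Also $U$ is locally Lipschitz with $U'(s)=\varphi(s)/s$ almost everywhere, so
$$U(\lambda s)-U(s)=\int_1^\lambda\varphi(rs)\,\frac{dr}{r}.\tag{2.1}$$
Since $-\log S$ is a primitive of $1/f$, the centering $G^{-1}(\log k)$ of [7] equals $U(\kappa k)$, where $\kappa>0$ is fixed by the constant of integration.

### 2.1. Theorems on almost sure convergence

We use two standard results; see [9, Chapter VII].

**Theorem 2.1.** *Let $\xi_k\ge0$ be adapted. Then $\sum\xi_k<\infty$ a.s. on the event $\{\sum E(\xi_{k+1}\mid\mathcal F_k)<\infty\}$. If the $\xi_k$ are bounded by a constant, the two series a.s. converge or diverge together.*

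**Theorem 2.2.** *Let $\zeta_k$ be a submartingale. Suppose that for each $K$ the process stopped on first exceeding $K$ is bounded above by a constant. Then, a.s. on $\{\sup\zeta_k<\infty\}$, the sequence $\zeta_k$ has a finite limit and $\sum E(\zeta_{k+1}-\zeta_k\mid\mathcal F_k)<\infty$.*

The second follows by applying Doob's decomposition and convergence theorem to the stopped processes. We also use Lévy's zero-one law, and Kolmogorov's criterion: if the $Q_j$ are independent and centered, $B_j\uparrow\infty$ and $\sum EQ_j^2/B_j^2<\infty$, then $B_k^{-1}\sum_{j\le k}Q_j\to0$ a.s.

### 2.2. Classes of distributions

Let $\eta_k=Z(U(k))/\varphi(k)$ be the overshoot at level $U(k)$, scaled to have mean one. The following condition has the form familiar from Kolmogorov's three-series theorem.

**Definition 2.1.** $F$ belongs to the class $\mathcal C$ if
$$\sum_{k=1}^\infty E\min\Big\{\frac{\eta_k}{k},\frac{\eta_k^2}{k^2}\Big\}<\infty.\tag{2.2}$$

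Write $g\in RV_\rho$ if $g(\lambda s)/g(s)\to\lambda^\rho$ as $s\to\infty$, for all $\lambda>0$. We use the uniform convergence theorem, Karamata's theorem and the inversion theorem for such functions [1, Chapter 1].

Let $\mathcal D_\gamma$ be the extreme value domain of attraction with index $\gamma$. By [3, Theorem 1.2.1], $F\in\mathcal D_\gamma$ means the following.

- For $\gamma>0$: $\overline F\in RV_{-1/\gamma}$.
- For $\gamma<0$: $x_F<\infty$, and $\overline F(x_F-t)$ varies regularly as $t\downarrow0$ with index $-1/\gamma$.
- For $\gamma=0$: $\overline F(a+tf(a))/\overline F(a)\to e^{-t}$ as $a\uparrow x_F$, for all real $t$.

Every von Mises distribution is in $\mathcal D_0$.

**Proposition 2.1.** *Each of the following implies $F\in\mathcal C$.*

(a) *$\int_{(a_0,x_F)}\{EZ^2(a)/f(a)\}\,dF(a)<\infty$ for some $a_0<x_F$.*

(b) *$\limsup_{a\uparrow x_F}f(a)<\infty$. This holds whenever $x_F<\infty$.*

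(c) *$\limsup_{s\to\infty}\varphi(2s)/\varphi(s)<\infty$.*

(d) *$F\in\mathcal D_\gamma$ with $\gamma<1$. In this case $\varphi\in RV_\rho$ with $\rho=\gamma/(1-\gamma)$.*

Part (b) covers the geometric and Poisson distributions, which lie in no domain of attraction. On the other hand, no moment condition implies (2.2).

**Example 2.1.** Let $X^*\ge0$ be any unbounded variable with finite mean. Put $x_1=0$, $p_n=P(X^*\ge x_n)$ and $x_{n+1}=x_n+2/p_n$. Let $X$ be the largest $x_n$ not exceeding $X^*$. Then the distribution of $X$ is not in $\mathcal C$.

## 3. Average, when $\beta=1$

Here $\overline Y_{k+1}=\overline Y_k+Z_{k+1}/(k+1)$. This is a Markov chain on $(-\infty,x_F)$, and it can be started at any time $n$ from any law. Since
$$\overline Y_k=U(k/L_k),\tag{3.1}$$
we may equally regard $L_k$ as the state. The first lemma computes its drift.

**Lemma 3.1.** *Almost surely $\overline Y_k\uparrow x_F$. Moreover $L_{k+1}-L_k\le S(\overline Y_k)$, and*
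$$E(L_{k+1}\mid\mathcal F_k)=L_k+d_k(\overline Y_k),\qquad d_k(a)=E\,S\big(a+(k+1)Z(a)\big)\ge0.\tag{3.2}$$

The drift can be comparable to $1/k$, for instance just below an atom, so a pointwise bound is not enough. The next lemma lets us average it over the state.

**Lemma 3.2.** (i) *The transition from $L_k$ to $L_{k+1}$ preserves Lebesgue measure on $(0,\infty)$. In particular, if $L_n$ has a density bounded by $C$, then so does $L_k$ for every $k\ge n$.*

(ii) *The chains started at time $n$ from all possible states can be coupled so that their order is preserved at all later times.*

Together these two properties exclude constant limits, even for discrete $F$.

**Lemma 3.3.** *For all integers $k_1<k_2<\cdots$ and every $\ell\in[0,\infty)$, we have $P(L_{k_j}\to\ell)=0$.*

### 3.1. The criterion for almost sure convergence

**Theorem 3.1.** *Let $\beta=1$.*

(i) *If $F\in\mathcal C$, then*
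$$kS(\overline Y_k)\longrightarrow L\quad\text{a.s.},\qquad 0<L<\infty.$$
*The law of $L$ has no atoms, and it is absolutely continuous if $F$ is.*

(ii) *If $F\notin\mathcal C$, then $\limsup_k kS(\overline Y_k)=\infty$ a.s.*

Thus $G(\overline Y_k)-\log k$ has a finite limit with probability one if (2.2) holds, and with probability zero otherwise. From now on $L$ denotes the limit in (i).

### 3.2. Results on centering and scaling

**Theorem 3.2.** *Let $\beta=1$ and $\kappa>0$. If $f(a)\to c\in[0,\infty)$ as $a\uparrow x_F$, then $F\in\mathcal C$ and*
$$\overline Y_k-U(\kappa k)\longrightarrow-c\log(\kappa L)\quad\text{a.s.}$$
*If $f$ has no finite limit at $x_F$, then almost surely $\overline Y_k-U(\kappa k)$ has no finite limit.*

**Remark 3.1.** An eventually nonincreasing $f$ has a finite limit, so Theorem 3.2 contains [7, Theorem 3.2]. It also proves the failure of convergence for $\overline F(x)=e^{-\sqrt x}$, which is stated without proof in [7, Remark 3.2].

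Centering by $U(\kappa k)$ alone therefore gives a nondegenerate limit only when $0<c<\infty$. To include a scale, put
$$H_\rho(\lambda)=\int_1^\lambda r^{\rho-1}\,dr,$$
which is $(\lambda^\rho-1)/\rho$ for $\rho\neq0$ and $\log\lambda$ for $\rho=0$.

**Theorem 3.3.** *Let $\beta=1$.*

(i) *If $\varphi\in RV_\rho$, then $F\in\mathcal C$ and*
$$\frac{\overline Y_k-U(k)}{\varphi(k)}\longrightarrow H_\rho(1/L)\quad\text{a.s.}\tag{3.3}$$
*The limit has a continuous distribution. In particular, (3.3) holds for every $F\in\mathcal D_\gamma$ with $\gamma<1$, where $\rho=\gamma/(1-\gamma)$.*

(ii) *Conversely, let $F\in\mathcal C$. If $(\overline Y_k-c_k)/a_k$ converges in distribution to a nondegenerate limit for some constants $c_k$ and $a_k>0$, then $\varphi$ is regularly varying.*

## 4. Average, when $\beta>1$

For von Mises distributions, [7, Theorem 4.1] shows that $\overline Y_k/k^{\beta-1}$ has a finite limit if $f(x)=O(x/(\log x)^{1+\varepsilon})$. It also derives the integral condition below as a necessary one, when $f$ is monotone and the normalized averages have bounded means. In fact that condition is exact, without these assumptions.

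**Theorem 4.1.** *Let $\beta>1$, $X>0$ and $x_F=\infty$. Then $\overline Y_k/k^{\beta-1}$ converges a.s. to a limit in $(0,\infty]$. The limit is a.s. finite if*
$$\int_1^\infty\frac{f(x)}{x^2}\,dx<\infty,\tag{4.1}$$
*and a.s. infinite otherwise.*

## 5. Time until $k$ items are kept

We return to $\beta=1$. Let $N_n=\max\{k:T_k\le n\}$ be the number of items kept among the first $n$, and let $\nu(n)=\inf\{s:s^2\varphi(s)>n\}$. If $\varphi\in RV_\rho$, then $\rho\ge-1$, because $\theta$ is nondecreasing.

**Theorem 5.1.** *Let $\beta=1$ and $\varphi\in RV_\rho$, as is the case for $F\in\mathcal D_\gamma$ with $\gamma<1$. Then, almost surely,*
$$\frac{T_k}{k^2\varphi(k)}\to\frac{1}{(2+\rho)L^{1+\rho}},\qquad \frac{N_n}{\nu(n)}\to\big((2+\rho)L^{1+\rho}\big)^{1/(2+\rho)},$$
*and*
$$\frac{\overline Y_{N_n}-U(\nu(n))}{\varphi(\nu(n))}\to H_\rho\Big(\big((2+\rho)/L\big)^{1/(2+\rho)}\Big).$$

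The stretched exponential class $\mathcal G_\alpha$ of [7] satisfies $f(a)\sim a^{1-\alpha}/\alpha$, by Lemma 3.1 there. The next corollary therefore replaces the estimate $T_k=k^{2+o(1)}$ by an exact one.

**Corollary 5.1.** *Let $\beta=1$, $x_F=\infty$ and $f(a)\sim a^{1-\alpha}/\alpha$ for some $\alpha>0$. Then, almost surely,*
$$\alpha(\log k)^{1-1/\alpha}\big(\overline Y_k-U(k)\big)\to-\log L,\qquad \frac{T_k}{k^2(\log k)^{1/\alpha-1}}\to\frac1{2\alpha L}.$$

*Proof.* Integrating $1/f$ gives $-\log S(a)\sim a^\alpha$. Hence $U(s)\sim(\log s)^{1/\alpha}$ and $\varphi(s)\sim\alpha^{-1}(\log s)^{1/\alpha-1}$. Apply Theorems 3.3 and 5.1 with $\rho=0$. ∎

**Example 5.1.** For standard normal scores, $f(a)\sim1/a$ and $S(a)\sim(2\pi)^{-1/2}a^{-2}e^{-a^2/2}$. Consequently, almost surely,
$$\sqrt{2\log k}\;\overline Y_k-2\log k+\log\log k+\log\sqrt{8\pi}\to-\log L,\qquad \frac{N_n}{n^{1/2}(\log n)^{1/4}}\to\sqrt{2L}.$$

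## 6. Concluding remarks

Section 6 of [7] asks whether $\overline Y_k$ and the maximum of $k$ scores always share a limit law, or at least a rate. Our results show that the matching maximum comes from a different distribution. If $M_k$ is the maximum of $k$ independent variables with tail $\min(1,S)$, then $kS(M_k)$ converges in law to a standard exponential variable. So when $\varphi\in RV_\rho$, the average has exactly the centering and scaling of $M_k$. Its scale has index $\gamma/(1-\gamma)$, while that of the maximum of the scores has index $\gamma$.

The limit laws need not agree even in $\mathcal D_0$. Given $Y_1$, compare the chain with one started uniformly on $(0,L_1)$. Lemma 3.2 gives $P(L<L_1/2\mid Y_1)\le1/2$, so $EL\ge ES(X_1)/4$. This is infinite if $EX^-=\infty$, whatever the upper tail. If $-\log L$ were of Gumbel type, $L$ would have finite mean.

The converse in Theorem 3.3(ii) is proved only within $\mathcal C$. For $F\notin\mathcal C$ we have shown that $kS(\overline Y_k)$ is unbounded, but we have not ruled out a nondegenerate limit under some other normalization.

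## Appendix

### A.1. Proofs for Section 2

Let $\psi(v)=\int_0^1(v-u)^+du$ for $v\ge0$. Then $\frac12\min(v,v^2)\le\psi(v)\le\min(v,v^2)$. We have
$$S(a+t)=\overline F(a)E(Z(a)-t)^+,\qquad t\ge0,\tag{A.1}$$
and therefore
$$h(a):=E\psi\big(\overline F(a)Z(a)\big)=\int_0^1S\Big(a+\frac u{\overline F(a)}\Big)du.\tag{A.2}$$
The last expression shows that $h$ is nonincreasing and $h\le S$. Since $\eta_k/k=\overline F(U(k))Z(U(k))$,
$$F\in\mathcal C\iff\sum_kh(U(k))<\infty\iff \varepsilon(t):=\int_t^\infty h(U(s))\,ds<\infty\ \text{ for all }t>0.\tag{A.3}$$

**Proof of Proposition 2.1.** (a) Put $S_2(a)=\int_a^\infty S(y)\,dy=\frac12\overline F(a)EZ^2(a)$. As $\psi(v)\le v^2/2$,
$$h(a)\le\overline F(a)S_2(a)=\iint_{(a,x_F)^2}S(y)\,dy\,dF(x).$$
At most $1/S(z)$ positive integers $k$ satisfy $U(k)<z$. Hence
$$\sum_{k:\,U(k)\ge a_0}h(U(k))\le\iint_{(a_0,x_F)^2}\frac{S(y)}{S(x\wedge y)}\,dy\,dF(x)=\int_{(a_0,x_F)}\Big(x-a_0+\frac{S_2(x)}{S(x)}\Big)dF(x).$$
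This is finite because $S_2(x)/S(x)=EZ^2(x)/(2f(x))$.

(b) If $f\le B$ on $(a_0,x_F)$, then $S\le B\overline F$ there. Integration gives $S_2\le BS$, so (a) applies.

(c) By the hypothesis and the monotonicity of $\theta$, there are $C$ and $p>1$ with $\varphi(rs)\le Cr^p\varphi(s)$ for all $r,s\ge1$. By (2.1), $U(\lambda k)\le U(k)+C\lambda^p\varphi(k)$ for every $\lambda>0$. Choosing $C\lambda^p=uk$ gives
$$S\big(U(k)+uk\varphi(k)\big)\le\frac1k\Big(\frac C{uk}\Big)^{1/p}.$$
Integrating over $0<u<1$, we obtain $h(U(k))=O(k^{-1-1/p})$.

(d) By (c), it suffices to show that $\theta\in RV_{1/(1-\gamma)}$. If $0<\gamma<1$, Karamata's theorem gives $S\in RV_{1-1/\gamma}$, so $U\in RV_\rho$. If $\gamma<0$, then $S(x_F-t)$ varies regularly at zero with index $1-1/\gamma$, so $x_F-U\in RV_\rho$. In both cases the claim follows from $\theta=1/\overline F(U)$.

If $\gamma=0$, the defining convergence is locally uniform by monotonicity. Thus, for real $t$,
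$$\frac{S(a+tf(a))}{S(a)}=1-\int_0^t\frac{\overline F(a+uf(a))}{\overline F(a)}\,du\to e^{-t}.$$
Taking $a=U(s)$ and inverting gives $(U(\lambda s)-U(s))/\varphi(s)\to\log\lambda$. Therefore $\overline F(U(\lambda s))/\overline F(U(s))\to1/\lambda$, as required. ∎

**Proof for Example 2.1.** For $x_{n-1}\le a<x_n$ we have $\overline F(a)=p_n$. Every value of $X$ above $x_n$ exceeds it by at least $2/p_n$, so
$$h(a)\ge S(x_n+1/p_n)\ge S(x_n)/2.$$
Letting $a\uparrow x_n$ shows that $\limsup_{s\to\infty}s\,h(U(s))\ge1/2$. A nonincreasing function with this property is not integrable at infinity. By (A.3), $F\notin\mathcal C$. ∎

### A.2. Proofs for Section 3

**Proof of Lemma 3.1.** The averages increase, which gives $L_{k+1}\le(k+1)S(\overline Y_k)=L_k+S(\overline Y_k)$.

Fix $b<b'<x_F$. On $\{\overline Y_k\le b\}$ we have $P(Z_{k+1}>b'-b\mid\mathcal F_k)\ge\overline F(b')>0$. By Theorem 2.1, $\sum\min(Z_k,1)/k=\infty$ a.s. on $\{\sup\overline Y_k\le b\}$. But $\sum Z_k/k\le b-Y_1$ on that event, so it is null. Hence $\overline Y_k\uparrow x_F$.

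Let $Z,Z'$ be independent copies of $Z(a)$. By (A.1) and the identity $x^+=x+(-x)^+$,
$$\begin{aligned}(k+1)\,ES\Big(a+\frac Z{k+1}\Big)&=\overline F(a)\,E\big((k+1)Z'-Z\big)^+\\&=k\overline F(a)f(a)+\overline F(a)\,E\big(Z-(k+1)Z'\big)^+\\&=kS(a)+ES\big(a+(k+1)Z'\big).\end{aligned}$$
This is (3.2). ∎

**Proof of Lemma 3.2.** (i) The map $a\mapsto kS(a)$ carries the measure $k\overline F(a)\,da$ to Lebesgue measure on $(0,\infty)$. For Borel $g\ge0$, Tonelli's theorem and the substitution $b=(ka+x)/(k+1)$ give
$$\begin{aligned}\int_{-\infty}^{x_F}E\big[g(\overline Y_{k+1})\mid\overline Y_k=a\big]\,k\overline F(a)\,da&=\int dF(x)\int_{-\infty}^xg\Big(\frac{ka+x}{k+1}\Big)k\,da\\&=\int dF(x)\int_{-\infty}^xg(b)(k+1)\,db\\&=\int_{-\infty}^{x_F}g(b)\,(k+1)\overline F(b)\,db.\end{aligned}$$

(ii) Let the $\omega_k$ be independent and uniform on $(0,1)$, and let $F^{-1}$ be the quantile function. For every starting state, use
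$$Y_{k+1}=F^{-1}\big(1-\omega_{k+1}\overline F(\overline Y_k)\big).$$
This has the correct conditional law and is nondecreasing in $\overline Y_k$. Hence $\overline Y_{k+1}$ is nondecreasing in $\overline Y_k$. ∎

**Proof of Lemma 3.3.** Let $A=\{L_{k_j}\to\ell\}$, and let $u_n(a)$ be its probability for the chain started from $\overline Y_n=a$.

A chain for which $L_n$ has density at most $C$ gives $A$ probability zero. Indeed, Lemma 3.2(i) and Fatou's lemma bound that probability by $2C\delta$ for every $\delta>0$.

Suppose that $u_n(a)>1/2$ and $u_n(a')>1/2$ for some $a<a'$. Under the coupling of Lemma 3.2(ii), both chains satisfy $A$ with positive probability. On that event every chain started between them also satisfies $A$. Taking $L_n$ uniform on $(nS(a'),nS(a))$ contradicts the previous paragraph. So for each $n$ there is at most one point $a_n$ with $u_n(a_n)>1/2$.

By Lévy's zero-one law, $u_n(\overline Y_n)\to1$ a.s. on $A$. If $P(A)>0$, there is therefore an $n_0$ with
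$$P(\overline Y_n=a_n\text{ for all }n\ge n_0)>0.$$
Put $y_n=(n+1)a_{n+1}-na_n$. Then $\prod_{n\ge n_0}P(X=y_n\mid X>a_n)>0$, so the factors eventually exceed $1/2$.

Since $a_n<a_{n+1}<y_n$, we also have $P(X=y_n\mid X>a_{n+1})>1/2$ for large $n$. This forces $y_{n+1}=y_n$. The points $a_n$ thus stay below a fixed atom of $F$, and that atom is less than $x_F$. This contradicts $\overline Y_n\uparrow x_F$. ∎

**Proof of Theorem 3.1.** Let $\Omega_0=\{\sup L_k<\infty\}$. Given $Y_1$, Lemma 3.1 shows that $L_k$ is a submartingale with increments at most $L_1$. By Theorem 2.2, and Lemma 3.3 with $\ell=0$,
$$L_k\to L\in(0,\infty)\quad\text{and}\quad\sum_kd_k(\overline Y_k)<\infty\qquad\text{a.s. on }\Omega_0.\tag{A.4}$$

*Proof of* (i). We first bound the integrated drift. Let $K\ge1$ and $q=U(k/K)$, so that $kf(q)=K/\overline F(q)$. Then
$$\begin{aligned}\int_q^{x_F}d_k(a)\,k\overline F(a)\,da&=\int_{(q,x_F)}dF(x)\int_q^xS\big(x+k(x-a)\big)\,k\,da\\&=\int_{(q,x_F)}dF(x)\int_0^{k(x-q)}S(x+t)\,dt\\&\le\overline F(q)\,E\int_0^{kZ(q)}S(q+t)\,dt\\&\le\overline F(q)\int_0^{kf(q)}S(q+t)\,dt\\&=\int_0^KS\Big(q+\frac u{\overline F(q)}\Big)du\ \le\ K\,h(q).\end{aligned}\tag{A.5}$$
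The first and last inequalities hold because $S$ is nonincreasing. The middle one is Jensen's inequality for the concave function $z\mapsto\int_0^zS(q+t)\,dt$.

Now fix $n\ge2$ and $c\ge1$, and put $K=3c$. Start an auxiliary chain with $L_n^*$ uniform on $(c,2c)$, and let $\tau=\inf\{k\ge n:L_k^*>K\}$. By Lemma 3.2(i), each $L_k^*$ has density at most $1/c$. Hence (A.5) gives
$$E\big[d_k(\overline Y{}_k^*);\,\tau>k\big]\le E\big[d_k(\overline Y{}_k^*);\,L_k^*\le K\big]\le3h(U(k/K)).$$
For $N>n$, (3.2) and the monotonicity of $h$ now yield
$$K\,P(\tau\le N)\le EL^*_{\tau\wedge N}\le\frac K2+3\sum_{k\ge n}h(U(k/K))\le\frac K2+3K\,\varepsilon\Big(\frac{n-1}K\Big).$$

By Lemma 3.2(ii), the auxiliary chain dominates any chain with $L_n\le c$. Taking $c=\max(L_n,1)$ and using the Markov property, we obtain for the original chain
$$P(\Omega_0^c\mid\mathcal F_n)\le\frac12+3\,\varepsilon\Big(\frac{n-1}{3\max(L_n,1)}\Big).$$
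Since $L_n/n=S(\overline Y_n)\to0$, (A.3) shows that the right side tends to $1/2$ a.s. The left side tends a.s. to the indicator of $\Omega_0^c$. Therefore $P(\Omega_0)=1$, and (A.4) gives the convergence. By Lemma 3.3, $L$ has no atoms.

If $F$ is absolutely continuous, then so is the law of $L_1=S(X_1)$, because $S^{-1}$ is locally Lipschitz. That law is then a countable mixture of laws with bounded densities. For a component with density at most $C$, Lemma 3.2(i) and Fatou's lemma give $P(L\in O)\le C|O|$ for all open sets $O$. Thus the law of $L$ is absolutely continuous.

*Proof of* (ii). We assume $P(\Omega_0)>0$ and show that $F\in\mathcal C$. Work conditionally on $Y_1$. Put $s_k=S(\overline Y_k)$ and $V_{k+1}=\overline F(\overline Y_k)Z_{k+1}$, so that $E(V_{k+1}\mid\mathcal F_k)=s_k$. Define $R_{k+1}$ by
$$L_{k+1}-L_k=(s_k-V_{k+1})+R_{k+1}.$$
The inequality $S(a+t)\ge S(a)-t\overline F(a)$ shows that $R_{k+1}\ge0$, and (3.2) gives $E(R_{k+1}\mid\mathcal F_k)=d_k(\overline Y_k)$. By (A.4) and Theorem 2.1, $\sum R_k<\infty$ a.s. on $\Omega_0$. Hence the martingale
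$$D_k=\sum_{j<k}(s_j-V_{j+1})$$
has a finite limit a.s. on $\Omega_0$.

The increments of $D_k$ are at most $L_1$, so Theorem 2.2 applies to the submartingale $e^{D_k}$. Since $e^{D_k}$ has a positive finite limit on $\Omega_0$,
$$\sum_k\big\{E(e^{s_k-V_{k+1}}\mid\mathcal F_k)-1\big\}<\infty\qquad\text{a.s. on }\Omega_0.\tag{A.6}$$
For $v\ge0$ we have $e^{-v}-1+v=\int_0^\infty(v-u)^+e^{-u}du\ge\psi(v)/e$. The $k$th term of (A.6) is therefore at least
$$(1+s_k)\big(1-s_k+h(\overline Y_k)/e\big)-1\ \ge\ h(\overline Y_k)/e-s_k^2.$$
On $\Omega_0$ we have $\sum s_k^2=\sum L_k^2/k^2<\infty$. It follows that $\sum h(\overline Y_k)<\infty$ a.s. on $\Omega_0$.

Take one realization for which this sum is finite and $\ell=\inf L_k>0$. By (3.1), $\overline Y_k\le U(k/\ell)$, so $\sum h(U(k/\ell))<\infty$. Since $h\circ U$ is nonincreasing, it is integrable at infinity. By (A.3), $F\in\mathcal C$. ∎

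The next lemma is a standard fact from the theory of regular variation. We include its short proof.

**Lemma A.1.** *Let $g$ be nondecreasing on $(0,\infty)$. Suppose that $g(\lambda s)-g(s)$ has a finite limit as $s\to\infty$ for uncountably many $\lambda>0$. Then there is $c\in[0,\infty)$ such that $g(\lambda s)-g(s)\to c\log\lambda$ for all $\lambda>0$.*

*Proof.* The values of $\lambda$ with a finite limit form a multiplicative group, which is uncountable and hence dense. On this group the limit is a nondecreasing homomorphism into $(\mathbb R,+)$. Comparing integer powers of two elements shows that it equals $c\log\lambda$. Monotonicity of $g$ extends the convergence to all $\lambda$. ∎

**Proof of Theorem 3.2.** Put $\lambda_k=1/(\kappa L_k)$. By (2.1) and (3.1),
$$\overline Y_k-U(\kappa k)=\int_1^{\lambda_k}\varphi(r\kappa k)\,\frac{dr}r.\tag{A.7}$$
If $f\to c$, then $F\in\mathcal C$ by Proposition 2.1(b), and the stated limit follows from Theorem 3.1.

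Conversely, suppose that (A.7) has a finite limit with positive probability. We first show that $\varphi$ is bounded at infinity. Otherwise there are $s_j\to\infty$ with $\varphi(s_j)\to\infty$, and increasing integers $k_j$ with $2s_j\le\kappa k_j\le3s_j$. Since $\theta$ is nondecreasing, $\varphi(r\kappa k_j)\ge\varphi(s_j)/6$ for $1/2\le r\le2$. Thus
$$\big|\overline Y_{k_j}-U(\kappa k_j)\big|\ge\tfrac16\,\varphi(s_j)\min\{|\log\lambda_{k_j}|,\log2\}.$$
Convergence of (A.7) would force $L_{k_j}\to1/\kappa$, which has probability zero by Lemma 3.3.

So $\varphi$ is bounded at infinity. Then $F\in\mathcal C$, and $t\mapsto U(e^t)$ is Lipschitz for large $t$. On the event that (A.7) converges, the Lipschitz property shows that $U(\lambda s)-U(s)$ converges as $s\to\infty$ through the reals, with $\lambda=1/(\kappa L)$. Since $L$ has no atoms, this yields uncountably many values of $\lambda$.

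By Lemma A.1, $U(\lambda s)-U(s)\to c\log\lambda$ for all $\lambda$. For $\lambda>1$, (2.1) and the monotonicity of $\theta$ give
$$\frac{U(s)-U(s/\lambda)}{\lambda-1}\le\varphi(s)\le\frac{U(\lambda s)-U(s)}{1-1/\lambda}.$$
Letting $s\to\infty$ and then $\lambda\downarrow1$ shows that $\varphi(s)\to c$. Hence $f(a)\to c$. ∎

**Proof of Theorem 3.3.** (i) By Proposition 2.1(c), $F\in\mathcal C$. Divide (A.7), with $\kappa=1$, by $\varphi(k)$ and apply the uniform convergence theorem. The limit has no atoms because $H_\rho$ is strictly increasing. The last assertion follows from Proposition 2.1(d).

(ii) Let $W$ be the limit, and put $g_k(x)=(S^{-1}(x/k)-c_k)/a_k$ for $x>0$. This function is convex and strictly decreasing, and $-\theta(k/x)/(ka_k)$ is a subgradient of it at $x$. Also $g_k(L_k)\to W$ in law.

Let $m_k$, $m$ and $-w$ be the quantile functions of $L_k$, $L$ and $-W$. There is a set $P_0\subset(0,1)$ with countable complement on which $m$ is continuous and
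$$m_k(p)\to m(p),\qquad g_k(m_k(p))\to w(p).$$
The function $m$ is strictly increasing because $L$ has no atoms, and $w$ is not constant.

By monotonicity, the $g_k$ are locally uniformly bounded on $J=(m(0+),m(1-))$. By convexity, every subsequence has a further subsequence converging locally uniformly on $J$. Each limit $g$ is convex and nonincreasing, and satisfies $g(m(p))=w(p)$ for $p\in P_0$.

Fix one such $g$. For all but countably many $p\in P_0$, it is differentiable at $m(p)$. Points of $m(P_0)$ approach $m(p)$ from both sides, so every other subsequential limit has the same derivative there. By convexity, subgradients of $g_k$ at points $x_k\to m(p)$ therefore converge to $g'(m(p))$ along the full sequence. Taking $k=\lfloor s\rfloor$ and $x=km(p)/s$ gives
$$\frac{\theta(s/m(p))}{\lfloor s\rfloor\,a_{\lfloor s\rfloor}}\to-g'(m(p))\qquad(s\to\infty).$$

Since $g$ is convex, nonincreasing and not constant, this limit is positive for all sufficiently small such $p$. Taking ratios, we find that $\theta(\lambda s)/\theta(s)$ has a positive finite limit for uncountably many $\lambda$. Lemma A.1, applied to $\log\theta$, shows that $\theta$ is regularly varying. Hence so is $\varphi$. ∎

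### A.3. Proof for Section 4

**Proof of Theorem 4.1.** Put $t_k=\beta\overline Y_k$. The definition of the rule gives
$$t_{k+1}=t_k'(1+\xi_{k+1}),\qquad t_k'=\frac{k+\beta}{k+1}\,t_k,\qquad \xi_{k+1}=\frac{\beta Z_{k+1}}{(k+\beta)t_k}.$$
The product $\prod_{j<k}(j+\beta)/(j+1)$ is asymptotic to a positive multiple of $k^{\beta-1}$. So $\overline Y_k/k^{\beta-1}$ has a limit in $(0,\infty]$, which is finite exactly when $\sum\xi_k<\infty$.

Assume (4.1). The variable $x+Z(x)$ is stochastically nondecreasing in $x$, so $f(t_k)\le f(x)+t_k'-t_k$ for $t_k\le x\le t_k'$. Integrating against $x^{-2}dx$ gives
$$\frac{\beta-1}\beta\,E(\xi_{k+1}\mid\mathcal F_k)=f(t_k)\int_{t_k}^{t_k'}\frac{dx}{x^2}\le\int_{t_k}^{t_{k+1}}\frac{f(x)}{x^2}\,dx+\frac{(\beta-1)^2}{(k+1)^2}.$$
The right side is summable, so $\sum\xi_k<\infty$ a.s. by Theorem 2.1.

Conversely, suppose that $\sum\xi_k<\infty$ with positive probability. Let $v(x)=E\min\{Z(x)/x,1\}$. Theorem 2.1, applied to $\min\{\xi_{k+1},\beta/(k+\beta)\}$, shows that there is a realization with
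$$\sum\xi_k<\infty\qquad\text{and}\qquad\sum v(t_k)/k<\infty.$$
For $0<x\le y$, stochastic monotonicity gives
$$v(x)\le(y/x-1)+(y/x)\,v(y)\le v(y)+2(y/x-1).\tag{A.8}$$
Put $\delta_k=t_{k+1}/t_k-1$, so that $\delta_k\le(\beta-1)/(k+1)+\beta\xi_{k+1}$. Since $v\le1$, our realization yields
$$\int_{t_1}^\infty\frac{v(x)}x\,dx\le\sum_k\delta_k\big(v(t_{k+1})+2\delta_k\big)<\infty.\tag{A.9}$$

If $v(x)\ge4\delta$, then (A.8) gives $v\ge2\delta$ on $[x,(1+\delta)x]$. Hence (A.9) forces $v(x)\to0$. For all large $x$ we then have $\overline F(2x)/\overline F(x)\le v(x)\le1/4$, and so
$$S(2x)\le\sum_{j\ge1}2^jx\,\overline F(2^jx)\le4x\overline F(2x).$$
Therefore $f(x)=xv(x)+S(2x)/\overline F(x)\le5xv(x)$ for large $x$, and (4.1) follows from (A.9). ∎

### A.4. Proof for Section 5

**Proof of Theorem 5.1.** As in the proof of [7, Theorem 5.1], condition on the whole sequence $(Y_j)$. The waiting times $T_{j+1}-T_j$ are then independent and geometric, with means
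$$\mu_j=\frac1{\overline F(\overline Y_j)}=\theta(j/L_j)\sim L^{-1-\rho}\,\theta(j)$$
and variances at most $\mu_j^2$. Here we used Theorem 3.1 and $\theta\in RV_{1+\rho}$. By Karamata's theorem,
$$B_k:=\sum_{j\le k}\mu_j\sim\frac{k^2\varphi(k)}{(2+\rho)L^{1+\rho}}.$$
Thus $\mu_k/B_k=O(1/k)$, and Kolmogorov's criterion gives $T_{k+1}/B_k\to1$ a.s. This proves the first limit, and also that $T_{k+1}/T_k\to1$.

Since $T_{N_n}\le n<T_{N_n+1}$, it follows that
$$N_n^2\,\varphi(N_n)\sim(2+\rho)L^{1+\rho}\,n.$$
The function $\nu$ is the generalized inverse of the strictly increasing function $s^2\varphi(s)\in RV_{2+\rho}$. Hence $\nu\in RV_{1/(2+\rho)}$, and applying $\nu$ gives the second limit.

Finally, $\overline Y_{N_n}=U(N_n/L_{N_n})$ and
$$\frac{N_n}{L_{N_n}\,\nu(n)}\to\Big(\frac{2+\rho}L\Big)^{1/(2+\rho)}.$$
The third limit follows from (2.1) and the uniform convergence theorem. ∎
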